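\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Secure Symmetrical Multilevel Diversity Coding:\\ A Proof without Subset Averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Secure Symmetrical Multilevel Diversity Coding (S-SMDC) is a model of distributed storage in which a few encoder outputs reveal nothing and each further output reveals one more source. Balasubramanian, Ly, Li, Liu, and Miller (2012) proved that encoding the sources separately attains the minimum sum rate. This paper gives a shorter, self-contained proof. The converse fixes one eavesdropper and bounds the entropy of each set of encoder outputs by the rate that this set has left. A single induction establishes the bound, using the chain rule and the pigeonhole principle in place of averaged subset entropy inequalities. With the remaining rates truncated at zero, the same induction yields the entire admissible rate region, for which the earlier proofs require linear programming duality and subset inequalities of the Yeung--Zhang type.
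\end{abstract}

\section{Introduction}
In Secure Symmetrical Multilevel Diversity Coding (S-SMDC), $L$ encoders describe $L-N$ independent sources $S_1,\ldots,S_{L-N}$. Any $N+k$ encoder outputs must determine the first $k$ sources, and any $N$ outputs must be independent of all the sources. The case $N=0$ is the classical SMDC problem of Roche \cite{Roc} and Yeung \cite{Yeu}. The obvious strategy, called \emph{superposition coding}, uses a separate code for each source. The difficulty is to show that coding across sources gains nothing.

For $N=0$, the minimum sum rate was found by Roche, Yeung, and Hau \cite{RYH} and, for the closely related problem of priority encoding transmission, by Albanese et al.\ \cite{PET}. Yeung and Zhang \cite{YZ} determined the entire rate region. Balasubramanian et al.\ \cite{BLLLM} introduced the secure problem, and their main theorem gives its minimum sum rate as $\sum_{k=1}^{L-N}(L/k)H(S_k)$. Their codes come from a theorem on wiretap networks \cite{CY}. Their converse averages conditional entropies over all pairs of an eavesdropper and a receiver, and compares successive averages by Han's inequality \cite{Han}.

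Two later papers are closest to this one. Jiang, Marukala, and Liu \cite{JML} gave the simplest sum-rate converse known to us. Written for $N=0$, it averages over cyclic windows, with one induction to prove a sliding-window entropy inequality and another to apply it. They also proved the conjecture of \cite{BLLLM} that superposition coding achieves the entire S-SMDC region. That proof describes the region by dual linear programs and extends the subset inequality of \cite{YZ} to a conditional form. For $N=0$, Guo and Yeung \cite{GY} solved these linear programs explicitly and showed that a weaker subset inequality suffices.

The converses in \cite{RYH,YZ,BLLLM,JML} work with averages because the entropy per encoder of one set cannot, in general, be compared with that of a given larger set. Our observation is that no average is needed if entropies are compared with \emph{rates} instead. Charge every encoder $H(S_k)/k$ for source $S_k$. We show that, once $k$ sources have been revealed and paid for, \emph{every} set of $k$ encoders outside the eavesdropper's reach has enough rate left to cover its remaining entropy. Entropy is nonnegative, so the sum-rate bound follows. One eavesdropper, who sees the $N$ encoders of largest rate, is enough. If an encoder simply stops paying when its rate runs out, the argument gives the entire region.

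The remaining sections follow the division of the problem in \cite{BLLLM}. Sec.~\ref{sec:SL} treats a single source by polynomial interpolation. Sec.~\ref{sec:ML} proves the sum-rate theorem, and Sec.~\ref{sec:Con} contains some remarks. The extension to the entire region, which the sum-rate proof does not use, is in Appendix~\ref{app:A}.

\section{Secure Symmetrical Single-Level Diversity Coding}\label{sec:SL}
\subsection{Problem Statement}\label{sec:SL-ps}
Logarithms are to base $2$. We write $\Omega_L:=\{1,\ldots,L\}$, $X_D:=(X_l:l\in D)$, and $x^+:=\max(x,0)$.

Let $0\leq N<m\leq L$, and let $S^n$ consist of $n$ independent copies of a random variable $S$ on a finite alphabet $\mathcal{S}$. In the $(L,N,m)$ Secure Symmetrical Single-level Diversity Coding (S-SSDC) problem, encoder $l$ outputs $X_l=e_l(S^n,K)\in\{1,\ldots,M_l\}$. The key $K$ is a random variable of unrestricted size, independent of the source and known to the encoders only. A nonnegative tuple $(R_1,\ldots,R_L)$ is \emph{admissible} if, for each $\epsilon>0$ and all large $n$, some code meets three requirements:
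\begin{itemize}
\item (Rate) $\log M_l\leq n(R_l+\epsilon)$ for every $l$;
\item (Reconstruction) if $|U|\geq m$, then $S^n$ can be decoded from $X_U$ with error probability at most $\epsilon$;
\item (Perfect secrecy) if $|A|\leq N$, then $X_A$ is independent of $S^n$.
\end{itemize}

Besides the basic rules for entropy, we use two textbook facts \cite{CT}. \emph{Fano's inequality} says that $H(V|Y)\leq 1+\epsilon\log|\mathcal{V}|$ if $V\in\mathcal{V}$ can be decoded from $Y$ with error probability at most $\epsilon$. The \emph{source coding theorem} says that, for $\eta>0$, the sequence $S^n$ can be compressed into any set of at least $2^{n(H(S)+\eta)}$ messages with error probability tending to $0$ as $n\to\infty$.

\subsection{Main Results}
\begin{theorem}[{\cite[Th.~1]{BLLLM}}]\label{thm:SL}
A nonnegative rate tuple is admissible for the $(L,N,N+k)$ S-SSDC problem if and only if its $k$ smallest entries add up to at least $H(S)$.
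\end{theorem}

The code below is the standard ramp version \cite{MS,BM,Yam} of Shamir's scheme \cite{Sha}, in which, as Shamir suggested, a participant may hold several values of the polynomial. The link with ramp schemes is also made in the journal version of \cite{BLLLM}. Capping the rates lets one polynomial handle any rate tuple, so we need no analysis of corner points.

\subsection{Proof of Theorem~\ref{thm:SL}}
Label the encoders so that $R_1\leq\cdots\leq R_L$.

\emph{Achievability.} Suppose that $R_1+\cdots+R_k\geq H(S)$. Put $\eta:=\epsilon/3$ and
\[
c_l:=\lceil\min(R_l,R_k)/\eta\rceil+1,\quad a:=Nc_k,\quad b:=c_1+\cdots+c_k,\quad q:=2^{\lceil n\eta\rceil}.
\]
Since $b\log q\geq n(H(S)+\eta)$, for large $n$ we can compress $S^n$ into $W\in\mathbb{F}_q^b$ with error probability at most $\epsilon$. Let $K$ be uniform on $\mathbb{F}_q^a$, and let $p$ be the polynomial whose coefficients, from degree $0$ upward, are $(K,W)$. Encoder $l$ outputs the values of $p$ at $c_l$ points of $\mathbb{F}_q$. For large $n$, all $\sum_l c_l$ points can be chosen distinct, and $c_l\log q\leq n(R_l+\epsilon)$.

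The $c_l$ are nondecreasing and equal $c_k$ for $l\geq k$. Hence any $N+k$ encoders hold at least $a+b$ values, which determine $p$ and thus $W$. Any $N$ encoders hold at most $a$ values. For each fixed $W$, interpolation shows that the affine map from $K$ to these values is onto. They are therefore uniformly distributed whatever $S^n$ is, which gives perfect secrecy.

\emph{The converse.} Let $A$ consist of the last $N$ encoders. By secrecy and Fano's inequality,
\[
n\sum_{l=1}^k(R_l+\epsilon)\geq I(S^n;X_{\Omega_k}|X_A)\geq nH(S)-1-n\epsilon\log|\mathcal{S}|.
\]
Divide by $n$, and let $n\to\infty$ and then $\epsilon\to0$. \qed

\section{Secure Symmetrical Multilevel Diversity Coding}\label{sec:ML}
\subsection{Problem Statement}
Let $T:=L-N\geq1$. The $(L,N)$ S-SMDC problem has $T$ independent memoryless sources $S_1,\ldots,S_T$ on finite alphabets $\mathcal{S}_1,\ldots,\mathcal{S}_T$, and encoder outputs $X_l=e_l(S_1^n,\ldots,S_T^n,K)\in\{1,\ldots,M_l\}$. Admissibility is defined as in Sec.~\ref{sec:SL-ps}, with the requirements:
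\begin{itemize}
\item (Rate) $\log M_l\leq n(R_l+\epsilon)$ for every $l$;
\item (Reconstruction) if $|U|=N+k$ with $k\geq1$, then $(S_1^n,\ldots,S_k^n)$ can be decoded from $X_U$ with error probability at most $\epsilon$;
\item (Perfect secrecy) if $|A|\leq N$, then $X_A$ is independent of $(S_1^n,\ldots,S_T^n)$.
\end{itemize}
The \emph{minimum sum rate} $R_{ms}$ is the least value of $\sum_l R_l$ over admissible tuples.

In superposition coding, each $S_k$ is encoded by an $(L,N,N+k)$ S-SSDC code with its own independent key, and each encoder concatenates its $T$ outputs. Rates add, and error probabilities at most add. Perfect secrecy is preserved, because the $T$ source--key pairs are independent.

\subsection{Main Results}
The main theorem of \cite{BLLLM} is as follows.

\begin{theorem}[{\cite[Th.~3]{BLLLM}}]\label{thm:sum}
For every $(L,N)$ S-SMDC problem,
\[
R_{ms}=\sum_{k=1}^{L-N}\frac{L}{k}H(S_k),
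\]
and superposition coding attains this value.
\end{theorem}

Our converse uses the following rule for passing from sets of one size to sets of the next.

\begin{lemma}\label{lem:step}
Let $|D|\geq2$, let $Z$ and $Y_l$, $l\in D$, be random variables with finite alphabets, and let $u_l$, $l\in D$, be real numbers. If $H(Y_E|Z)\leq\sum_{l\in E}u_l$ holds for every $E\subset D$ of size $|D|-1$, then it holds for $E=D$.
\end{lemma}

The lemma also follows from the top case of Han's inequality \cite{Han}, and we do not claim it as a new entropy inequality. Its direct proof takes three lines. What is new, to our knowledge, is the set-by-set bound \eqref{eq:inv} to which we apply it, and the truncated form of that bound, which gives the next theorem.

\begin{theorem}\label{thm:region}
A tuple with $0\leq R_1\leq\cdots\leq R_L$ is admissible for the $(L,N)$ S-SMDC problem if and only if there are levels $0=\tau_0\leq\tau_1\leq\cdots\leq\tau_T$ such that, for $k=1,\ldots,T$,
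\begin{equation}\label{eq:levels}
\tau_k\leq R_k\quad\text{and}\quad\sum_{l=1}^k\left[(R_l-\tau_{k-1})^+-(R_l-\tau_k)^+\right]=H(S_k).
\end{equation}
Every admissible tuple is achieved by superposition coding.
\end{theorem}

The last assertion is due to \cite{YZ} for $N=0$ and to \cite{JML} in general. A proof of Theorem~\ref{thm:region} is given in Appendix~\ref{app:A}.

\subsection{Proof of the Main Results}\label{sec:ML-pf}
\begin{proof}[Proof of Lemma~\ref{lem:step}]
Fix one $E\subset D$ of size $|D|-1$. By the chain rule, and since conditioning reduces entropy,
\[
\sum_{l\in E}H(Y_l|Y_{D\setminus\{l\}},Z)\leq H(Y_E|Z)\leq\sum_{l\in E}u_l.
\]
So $H(Y_l|Y_{D\setminus\{l\}},Z)\leq u_l$ for some $l$. Add this to the hypothesis for $D\setminus\{l\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sum}]
\emph{Achievability.} By Theorem~\ref{thm:SL}, source $S_k$ can be encoded at rate $H(S_k)/k$ per encoder. Superposing these codes gives the stated sum rate.

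\emph{The converse.} Take an admissible tuple, labeled so that $R_1\leq\cdots\leq R_L$, and a code for given $\epsilon$ and $n$. Let $A:=\Omega_L\setminus\Omega_T$ consist of the last $N$ encoders, and put
\[
Z_k:=(X_A,S_1^n,\ldots,S_k^n),\qquad \rho_l:=n(R_l+\epsilon),
\]
\[
h_k:=\left(nH(S_k)-1-n\epsilon\log|\mathcal{S}_k|\right)^+.
\]
For $D\subseteq\Omega_T$ with $|D|=k$, we have
\begin{equation}\label{eq:fano}
H(X_D|Z_{k-1})-H(X_D|Z_k)=I(S_k^n;X_D|Z_{k-1})\geq h_k.
\end{equation}
Indeed, $H(S_k^n|Z_{k-1})=nH(S_k)$ by secrecy and the independence of the sources. Fano's inequality gives $H(S_k^n|X_D,Z_{k-1})\leq1+n\epsilon\log|\mathcal{S}_k|$, because $|D\cup A|=N+k$. (This standard step is also the content of \cite[Prop.~2]{BLLLM}.)

Let $\sigma_k:=\sum_{j=1}^k h_j/j$, with $\sigma_0=0$. We show by induction on $k=1,\ldots,T$ that
\begin{equation}\label{eq:inv}
H(X_D|Z_k)\leq\sum_{l\in D}(\rho_l-\sigma_k)\qquad\text{for every $D\subseteq\Omega_T$ with $|D|=k$.}
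\end{equation}
For any such $D$,
\[
H(X_D|Z_{k-1})\leq\sum_{l\in D}(\rho_l-\sigma_{k-1}).
\]
This is the rate requirement if $k=1$, and it follows from the induction hypothesis by Lemma~\ref{lem:step} if $k\geq2$. Now replace the subscript $k-1$ by $k$ on both sides. The left side drops by at least $h_k$, by \eqref{eq:fano}, and the right side drops by exactly $k\cdot h_k/k=h_k$. This proves \eqref{eq:inv}.

For $D=\Omega_T$, the left side of \eqref{eq:inv} is nonnegative. Since $\rho_1,\ldots,\rho_T$ are the smallest of the $\rho_l$, we obtain
\[
\frac1L\sum_{l=1}^L\rho_l\geq\frac1T\sum_{l=1}^T\rho_l\geq\sum_{k=1}^T\frac{h_k}{k}.
\]
Dividing by $n$ and letting $n\to\infty$ and then $\epsilon\to0$ gives $\sum_lR_l\geq\sum_k(L/k)H(S_k)$.
\end{proof}

\section{Concluding Remarks}\label{sec:Con}
The converse above tracks the rate that remains after superposition coding has paid for the first $k$ sources, and shows that no code can leave more entropy than that. Secrecy costs almost nothing in this argument: one conditions throughout on the $N$ outputs of largest rate. The sliding-window proof of \cite{JML} keeps one advantage that we do not claim, namely that for $N=0$ it needs only the decoders attached to cyclic windows.

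Theorem~\ref{thm:region} is also a test for admissibility. The sum in \eqref{eq:levels} is strictly increasing and piecewise linear in $\tau_k\in[\tau_{k-1},R_k]$, so the levels are determined one after another. The test fails at step $k$ exactly when
\[
\sum_{l=1}^k(R_l-\tau_{k-1})^+<H(S_k).
\]
For $(L,N)=(3,1)$, the two steps require $R_1\geq H(S_1)$ and $R_1+R_2\geq2H(S_1)+H(S_2)$, which recovers \cite[Th.~4]{BLLLM}. In general there are only $L-N$ steps, whereas for $N=0$ the number of linear inequalities describing the region grows at least exponentially in $L$ \cite{GY}.

\appendix
\section{The Admissible Rate Region of the General S-SMDC Problem}\label{app:A}
This appendix proves Theorem~\ref{thm:region}. The allocation is a form of water-filling: encoder $l$ is viewed as the interval $[0,R_l]$, and source $S_k$ receives the part of it between the levels $\tau_{k-1}$ and $\tau_k$.

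\emph{Achievability.} Given levels satisfying \eqref{eq:levels}, let
\[
r_l^{(k)}:=(R_l-\tau_{k-1})^+-(R_l-\tau_k)^+,
\]
which is the length of $[0,R_l]\cap[\tau_{k-1},\tau_k]$. These numbers are nonnegative and nondecreasing in $l$, and $\sum_k r_l^{(k)}\leq R_l$. By \eqref{eq:levels}, the $k$ smallest entries of $(r_1^{(k)},\ldots,r_L^{(k)})$ add up to $H(S_k)$. Theorem~\ref{thm:SL} supplies a code for $S_k$ at these rates, and superposing the codes achieves $(R_1,\ldots,R_L)$.

\emph{The converse.} Fix a code, and keep $Z_k$, $\rho_l$, and $h_k$ from Sec.~\ref{sec:ML-pf}. For a level $t_k$, define the remaining rate of a set $D$ and the set of overdrawn encoders by
\[
u_k(D):=\sum_{l\in D}(\rho_l-t_k)^+,\qquad Q_k:=\{l:\rho_l<t_k\}.
\]
Starting from $t_0:=0$, we construct $t_1,\ldots,t_T$ in turn so that
\begin{equation}\label{eq:t}
t_{k-1}\leq t_k\leq\rho_k,\qquad u_{k-1}(\Omega_k)-u_k(\Omega_k)=h_k,
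\end{equation}
and
\begin{equation}\label{eq:inv2}
H(X_D|Z_k)\leq u_k(D)\qquad\text{whenever $Q_k\subseteq D\subseteq\Omega_T$ and $|D|=k$.}
\end{equation}
Note that $Q_0=\emptyset$, and that \eqref{eq:t} implies $Q_{k-1}\subseteq Q_k\subseteq\Omega_{k-1}$.

Suppose that the levels up to $t_{k-1}$ have been constructed. Let $Q_{k-1}\subseteq D\subseteq\Omega_T$ with $|D|=k$. Then
\[
H(X_D|Z_{k-1})\leq u_{k-1}(D).
\]
For $k=1$ this is the rate requirement. For $k\geq2$, apply Lemma~\ref{lem:step} to the variables $Y_l:=(X_l,X_{Q_{k-1}})$ and the numbers $\rho_l-t_{k-1}$, indexed by $l\in D\setminus Q_{k-1}$. This index set has at least two elements, since $|Q_{k-1}|\leq k-2$. The hypothesis of the lemma is \eqref{eq:inv2} for $k-1$, since $Q_{k-1}$ contributes nothing to $u_{k-1}$. Combining the bound with \eqref{eq:fano} gives
\begin{equation}\label{eq:pay}
0\leq H(X_D|Z_k)\leq u_{k-1}(D)-h_k.
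\end{equation}

The choice $D=\Omega_k$ shows that $u_{k-1}(\Omega_k)\geq h_k\geq0$. As $t$ runs from $t_{k-1}$ to $\rho_k$, the sum $\sum_{l\leq k}(\rho_l-t)^+$ falls continuously from $u_{k-1}(\Omega_k)$ to $0$. Hence some $t_k$ satisfies \eqref{eq:t}.

Now let $D$ be as in \eqref{eq:inv2}. When the level rises from $t_{k-1}$ to $t_k$, every encoder outside $Q_k$ loses the same amount $t_k-t_{k-1}$. Both $D$ and $\Omega_k$ consist of $Q_k$ and $k-|Q_k|$ other encoders, so
\[
u_{k-1}(D)-u_k(D)=u_{k-1}(\Omega_k)-u_k(\Omega_k)=h_k.
\]
Thus \eqref{eq:pay} becomes \eqref{eq:inv2}, and the induction is complete.

Finally, take a sequence of codes with $\epsilon\to0$ and $n\to\infty$. The numbers $t_k/n$ are bounded, so along a subsequence they converge to limits $\tau_k$. Since $\rho_l/n\to R_l$ and $h_k/n\to H(S_k)$, dividing \eqref{eq:t} by $n$ and passing to the limit gives $0=\tau_0\leq\cdots\leq\tau_T$ and \eqref{eq:levels}. \qed

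\begin{thebibliography}{99}

\bibitem{Roc} J.~R. Roche, ``Distributed information storage,'' Ph.D. dissertation, Stanford University, 1992.

\bibitem{Yeu} R.~W. Yeung, ``Multilevel diversity coding with distortion,'' \emph{IEEE Trans. Inf. Theory}, vol.~41, 1995.

\bibitem{RYH} J.~R. Roche, R.~W. Yeung, and K.~P. Hau, ``Symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~43, 1997.

\bibitem{PET} A.~Albanese, J.~Bl\"omer, J.~Edmonds, M.~Luby, and M.~Sudan, ``Priority encoding transmission,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, 1996.

\bibitem{YZ} R.~W. Yeung and Z.~Zhang, ``On symmetrical multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~45, 1999.

\bibitem{BLLLM} A.~Balasubramanian, H.~D. Ly, S.~Li, T.~Liu, and S.~L. Miller, ``Secure symmetrical multilevel diversity coding,'' arXiv:1201.1935, Jan. 2012. Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~59, 2013. Statement numbers refer to the 2012 preprint.

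\bibitem{CY} N.~Cai and R.~W. Yeung, ``Secure network coding on a wiretap network,'' \emph{IEEE Trans. Inf. Theory}, vol.~57, 2011.

\bibitem{Han} T.~S. Han, ``Nonnegative entropy measures of multivariate symmetric correlations,'' \emph{Inf. Control}, vol.~36, 1978.

\bibitem{JML} J.~Jiang, N.~Marukala, and T.~Liu, ``Symmetrical multilevel diversity coding and subset entropy inequalities,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, 2014; arXiv:1111.0689.

\bibitem{GY} T.~Guo and R.~W. Yeung, ``The explicit coding rate region of symmetric multilevel diversity coding,'' \emph{IEEE Trans. Inf. Theory}, vol.~66, 2020; arXiv:1801.02376.

\bibitem{CT} T.~M. Cover and J.~A. Thomas, \emph{Elements of Information Theory}, 2nd~ed. Wiley, 2006.

\bibitem{MS} R.~J. McEliece and D.~V. Sarwate, ``On sharing secrets and Reed--Solomon codes,'' \emph{Commun. ACM}, vol.~24, 1981.

\bibitem{BM} G.~R. Blakley and C.~Meadows, ``Security of ramp schemes,'' in \emph{Proc. CRYPTO}, 1984.

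\bibitem{Yam} H.~Yamamoto, ``Secret sharing system using $(k,L,n)$ threshold scheme,'' \emph{Electron. Commun. Japan, Part I}, vol.~69, 1986.

\bibitem{Sha} A.~Shamir, ``How to share a secret,'' \emph{Commun. ACM}, vol.~22, 1979.

\end{thebibliography}

\end{document}
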